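# Line tension in adsorption at a chemically inhomogeneous substrate in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a three-dimensional fluid with short-ranged forces in contact with a planar wall that carries a completely wet stripe of width $2L$. The excess line free energy $\eta(L)$ is analyzed for the continuum interfacial Hamiltonian, with capillary-wave fluctuations treated exactly. Its two-dimensional counterpart diverges logarithmically with $L$. We prove that in three dimensions $\eta$ converges, and that $\eta=2\eta_0-\pi c\,k_BT/(48L)+o(1/L)$. The amplitude depends only on the wetting parameter $\omega$. Above the wetting temperature of the stripe $c=13+3\omega+12/\omega$ for $\omega<2$, and at that temperature $c=13+12\omega+3/\omega$ for $\omega<1/2$. For stronger fluctuations $c=25$. The effective force between the edges and the mean shape of the liquid ridge are also obtained, and are compared with mean-field theory.

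## 1. Introduction

A wettable stripe imprinted on a non-wettable wall collects a ridge of liquid. The adsorbed layer is strongly distorted at the two edges of the stripe, and these distortions interact through the liquid–vapour interface that joins them. The shape of the ridge and the associated excess free energy $\eta$ have been studied for both short- and long-ranged forces [1–6]. The same edge interaction enters recent work on finite slits [7].

Such problems are conveniently described by interfacial Hamiltonians. For short-ranged forces three is the upper critical dimension of wetting, and the strength of fluctuations is measured by the wetting parameter
$$\omega=\frac{k_BT}{4\pi\Sigma\xi_B^2},$$
where $\Sigma$ is the interfacial stiffness and $\xi_B$ the bulk correlation length of the liquid [8]. It is not small: $\omega\approx0.8$ for Ising-like systems near bulk criticality [9].

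Within mean-field theory, $\eta$ for a wet stripe converges as $L\to\infty$, with a correction proportional to $\Sigma\xi_B^2/L$ [2]. Exact treatments of fluctuations have been confined to two dimensions [1,6,10]. There Jakubczyk, Napiórkowski and Parry [1] found $\eta\simeq\frac32k_BT\ln L$ above the wetting temperature $T_{W1}$ of the stripe and $\eta\simeq\frac12k_BT\ln L$ at $T_{W1}$. They left the effect of fluctuations in three dimensions open. The closest earlier work on that case is by Parry, Macdonald and Rascón [3]. Using an approximate effective free-energy functional, they predicted conformally invariant droplet shapes and an $\omega$-dependent amplitude of the force. A further clue comes from conformal field theory. An exponential binding potential defines Liouville theory, whose boundary condition of infinite field was solved by the bootstrap in Ref. [11]. If the edges are *assumed* to act as such boundaries, the usual finite-size formula [12] suggests that the amplitude is the Liouville central charge.

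In this work we solve the three-dimensional problem for large $L$ directly from the partition function. We use no expansion in $\omega$, no renormalization-group approximation and no bootstrap hypothesis. The model is not conformally invariant, since the outer substrate binds the interface with finite strength and the potential on the stripe contains several exponentials. We show that neither feature affects the asymptotic force. The main result is Eqs. (6.6) and (6.7). Sections 3–5 determine the state of the interface far from the edges by means of correlation inequalities, and Section 6 expresses the force through that state.

## 2. Model

Points of the wall are written $z=x+iy$. The stripe is $S=\{|x|<L\}$, and $d(z)=L-|x|$ is the distance to its edges. With $k_BT=1$ the Hamiltonian at liquid–vapour coexistence is
$$\mathcal H[l]=\int d^2z\Big[\frac\Sigma2(\nabla l)^2+\Theta(L-|x|)V_1(l)+\Theta(|x|-L)V_2(l)\Big],\tag{2.1}$$
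$$V_1(l)=\tau_1e^{-l/\xi_B}+be^{-2l/\xi_B}+\dots,\qquad V_2(l)=\frac{\Sigma}{2\xi_{\|2}^2}(l-l_2)^2 .$$
Here $\tau_1\sim T-T_{W1}\ge0$ and $b>0$. The dots stand for finitely many higher exponentials with non-negative coefficients. The partially wet outer substrate is modelled by a harmonic well. Its correlation length $\xi_{\|2}$ is our unit of lateral length, and $L\ge1$.

In terms of $\phi=-\sqrt{2\pi\Sigma}\,(l-l_2)$,
$$\mathcal H=\frac1{4\pi}\int\big[(\nabla\phi)^2+\Theta(|x|-L)\phi^2\big]+\sum_ka_k\int_Se^{\gamma_k\phi},\qquad a_k>0.\tag{2.2}$$
The exponents $\gamma_1<\gamma_2<\dots$ are multiples of $\sqrt{2\omega}$. The smallest is $\sqrt{2\omega}$ if $\tau_1>0$ and $2\sqrt{2\omega}$ if $\tau_1=0$. Below, $\mathbb E$ denotes the Gaussian average defined by the first term of (2.2), and $C$ denotes constants independent of $L$.

### 2.1 Gaussian propagator

The covariance is $G=2\pi(-\Delta+\Theta(|x|-L))^{-1}$. Fourier transformation along the stripe gives, for $z,w\in S$ with real parts $x_<\le x_>$,
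$$G(z,w)=\int_{-\infty}^\infty dq\,e^{iq\,\mathrm{Im}(z-w)}\,\frac{\sinh q(L_q+x_<)\,\sinh q(L_q-x_>)}{q\sinh 2qL_q},\qquad L_q=L+\frac{\operatorname{arsinh}q}{q}.\tag{2.3}$$
By the Markov property $\phi=\phi^D+h$ in $S$, where $\phi^D$ is the free field with Dirichlet conditions and $h$ is an independent random harmonic function. Let $g(z)=\lim_{w\to z}[G(z,w)+\ln|z-w|]$. For the Dirichlet field this quantity is the logarithm of the conformal radius
$$R(x)=\frac{4L}\pi\cos\frac{\pi x}{2L}\le 2d .$$
We have
$$\mathbb E\,h(z)^2\le\frac C{d(z)},\qquad g(z)\le\ln[2+2d(z)],\qquad G(z,w)\ge\ln\frac{\max(1,d(z))}{|z-w|}.\tag{2.4}$$
The first two bounds follow from $L\le L_q\le L+1$, by comparison with the Dirichlet stripe of half-width $L+1$. The third holds because $G$ exceeds both the Dirichlet propagator and the massive propagator $K_0(|z-w|)$.

A locally Lipschitz function $p\ge0$ will be called a *supersolution* if $(-\Delta+\Theta(|x|-L))p\ge0$. For a Dirichlet field the condition is $-\Delta p\ge0$. An example is
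$$\Lambda(z)=e^{-\theta|y|}\cos\theta x,\qquad\theta=\frac{\pi}{2(L+2)},$$
continued from its edge values with the factor $e^{-(|x|-L)/2}$. Indeed $\theta^2+\frac14\le1$, and the kink at the edge is concave because $\theta\cot2\theta\le\frac12$.

The maximum principle now shows that $G$ decays exponentially along the stripe. For $|\zeta|\le 3L/4$ it gives $G(\zeta,w)\le C\Lambda(w)$ outside the disc $|w-\zeta|<L/16$. Since $G$ is harmonic in $\zeta$,
$$|\nabla_\zeta G(\zeta,w)|\le\frac CL\Lambda(w)\qquad\text{for }|\zeta|\le \frac L2,\quad|\zeta-w|\ge\frac L8 .\tag{2.5}$$

### 2.2 Exponential interaction

As in Ref. [1] we work in the continuum limit. The term $e^{\gamma\phi}d^2z$ then means the random measure $M_\gamma=e^{\gamma^2g/2}:\!e^{\gamma\phi}\!:d^2z$, known as Gaussian multiplicative chaos. It is the limit of $\epsilon^{\gamma^2/2}e^{\gamma\phi_\epsilon}d^2z$, where $\phi_\epsilon$ is the average over a circle of radius $\epsilon$. The renormalization of $a_k$ is therefore independent of position and of $L$. Put
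$$Q(\gamma)=\frac2\gamma+\frac\gamma2 .$$
We use the following known facts.

- For $\gamma<2$ the Wick exponential does not depend on the regularization. It is the limit in probability along any jointly Gaussian approximation of $\phi$ whose covariances converge off the diagonal and are locally bounded by $-\ln|z-w|+\mathrm{const}$ [13,14].
- Increasing the covariance pointwise lowers the mean of any concave function of the mass of the Wick exponential (Kahane's inequality [13]).
- For the Dirichlet field, $M_\gamma/(2-\gamma)$ converges in probability as $\gamma\uparrow2$ to a non-zero measure, denoted $M_2$ [15].
- For $\gamma\le2$ the measure $M_\gamma$ has no atoms, gives no mass to a fixed circle, and has finite moments of order less than one on compact sets. It obeys $M_\gamma[\phi+p]=e^{\gamma p}M_\gamma[\phi]$. For Dirichlet fields, a conformal map $\Phi$ carries $|\Phi'|^{\gamma Q(\gamma)}M_\gamma$ into the measure $M_\gamma$ of the image domain [16,17].

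Exponents above 2 freeze: their renormalized Boltzmann factor averages to that of a multiple of $M_2$ [18]. We adopt this as part of the definition of the continuum model, replacing each $\gamma_k$ by $\min(\gamma_k,2)$ and merging equal terms. The derivation uses only $0<\gamma_1<\gamma_2<\dots\le2$ and $a_k>0$. We write $\gamma=\gamma_1$, $Q_k=Q(\gamma_k)$ and $Q=Q_1$. Note that $Q_k<Q$ for $k\ge2$.

Cover $S$, with bounded overlap, by squares $A\subset S$ whose side $s_A$ is comparable to $1+d$ on $A$. They are chosen either of side of order one next to an edge, or of side not exceeding their distance to the edges. Rescaling $A$ to unit size and using (2.4) with Kahane's inequality, we find
$$\mathbb E\big[M_{\gamma_k}(A)^{2/(\gamma_kQ_k)}\big]\le Cs_A^2.\tag{2.6}$$
The exponent $2/(\gamma_kQ_k)=(1+\gamma_k^2/4)^{-1}$ is less than one, so these bounds may be summed over squares. In the same way, the total mass of $M_\gamma$ in a Dirichlet disc is finite.

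The excess free energy per unit length of the stripe is
$$\eta=\eta_G-\lim_{Y\to\infty}\frac{\ln Z_Y}Y,\qquad Z_Y=\mathbb E\exp\Big[-\sum_ka_kM_{\gamma_k}(S_Y)\Big],\tag{2.7}$$
where $S_Y=S\cap\{|y|<Y/2\}$ and $\eta_G$ comes from the Gaussian determinant. For wave number $q>0$ and $\nu=\sqrt{1+q^2}$, the determinant relative to the homogeneous outer substrate equals
$$e^{-2\nu L}\Big[\cosh2qL+\frac{q^2+\nu^2}{2q\nu}\sinh2qL\Big].$$
After removing the surface factor $e^{2(q-\nu)L}$ one obtains
$$\eta_G=\frac1{2\pi}\int_0^\infty dq\,\ln\Big[\frac{(q+\nu)^2}{4q\nu}\big(1-e^{-4qL_q}\big)\Big],\qquad\frac{\partial\eta_G}{\partial(2L)}=\frac\pi{96L^2}+O(L^{-3}).\tag{2.8}$$

## 3. Inequalities and a sum rule

In this section the Gaussian field is either that of Section 2.1 or the Dirichlet field of a disc. Let $j_k=m_kM_{\gamma_k}$, with locally bounded weights $m_k(z)\ge0$ such that the total masses $j_k(1)$ are finite. Here $j(f)=\int f\,dj$. Brackets $\langle\cdot\rangle$ denote the average with Boltzmann factor $\exp[-\sum_kj_k(1)]$. We introduce the measures
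$$n_k=\langle j_k\rangle,\qquad\tilde n=\sum_k\gamma_k^2n_k,\qquad J=\sum_k\gamma_kj_k,\qquad\mathcal C=\langle J\otimes J\rangle-\langle J\rangle\otimes\langle J\rangle .$$
An *increasing observable* $F$ is a continuous, non-decreasing, polynomially bounded function of finitely many $j_k(f)$, with $f\ge0$ bounded and compactly supported. Any polynomial in the masses times the Boltzmann factor is bounded. Averages of such polynomials therefore pass to the limit whenever the masses converge in probability.

### 3.1 Monotonicity

Monotonicity arguments for the exponential interaction go back to Ref. [19]. We need three statements.

**(a)** *Increasing functions of the variables $\phi(f)$ and $M_{\gamma_k}(f)$, $f\ge0$, are positively correlated. In particular, their averages decrease when a further repulsive term is added to the Hamiltonian.*

On a lattice the Gaussian part is ferromagnetic and the interaction is a sum of single-site terms, so this is the FKG inequality [20]. For bounded functions and compactly supported weights it passes to the continuum by the first fact of Section 2.2. One then lets $\gamma_k\uparrow2$ if necessary, enlarges the supports, and removes the bound on the functions by truncation.

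**(b)** *If $p$ is a supersolution, the replacement $m_k\to m_ke^{\gamma_kp}$ for all $k$ increases $\langle F\rangle$.*

It suffices to consider weights supported in a closed rectangle or disc. On that set $p$ coincides with its balayage, which is a potential $G\sigma$ of a positive measure $\sigma$ of finite energy. By the Cameron–Martin formula, the replacement is equivalent to multiplying the Boltzmann factor by the increasing function $e^{\phi(\sigma)}$. Now (a) applies.

**(c)** *The measure $\mathcal C$ is non-negative, has no mass on the diagonal, and has marginals bounded by $\tilde n$.*

Positivity follows from (a), and the second property from the absence of atoms. Differentiating (b) with respect to a constant $p$ gives
$$\mathrm{Cov}\big(j_k(f),J(1)\big)\le\gamma_kn_k(f),\qquad f\ge0,\tag{3.1}$$
which yields the third. Together with (a), Eq. (3.1) also gives $\mathrm{Var}\,j_k(A)\le n_k(A)$ for any set $A$.

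Differentiating the Cameron–Martin formula once and twice, and using (c), we obtain
$$\langle\phi\rangle=-G\langle J\rangle,\qquad\mathrm{Var}\,\phi(f)=G(f,f)-\tilde n\big((Gf)^2\big)+\mathcal C(Gf\otimes Gf)\le G(f,f).\tag{3.2}$$
Finally, (a) implies $Z_{Y+Y'}\ge Z_YZ_{Y'}$. The limit in (2.7) therefore exists and is finite.

### 3.2 Deformation of the substrate

Let the weights be constant on the interacting region, and deform the system by a smooth flow $\psi_t$ with velocity $v$. Denote the propagator of the deformed system by $G_t$ and its regular part by $g_t$. Set
$$\Gamma(z,w)=\frac d{dt}G_t(\psi_tz,\psi_tw)\Big|_{t=0},\qquad\dot g(z)=\frac d{dt}g_t(\psi_tz)\Big|_{t=0}.$$
In both applications below, $\dot g$ and $\Gamma$ are bounded and $\Gamma$ is continuous off the diagonal.

In the undeformed coordinates, $j_k$ is the Wick exponential of a field with covariance $G_t(\psi_tz,\psi_tw)$, multiplied by $m_k\det(D\psi_t)\exp[\gamma_k^2g_t(\psi_t z)/2]$. The Gaussian interpolation formula gives
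$$-\frac{d\ln Z}{dt}=\sum_k\int\Big[\operatorname{div}v+\frac{\gamma_k^2}2\dot g\Big]dn_k-\frac12\iint\Gamma\,d\big(\langle J\rangle\otimes\langle J\rangle+\mathcal C\big).\tag{3.3}$$
For a mollified field and a compact region this is ordinary Gaussian integration by parts. The mollified kernels are uniformly bounded and converge to $\Gamma$ off the diagonal, which carries no $J\otimes J$ mass. Hence (3.3), integrated over $t$, survives the removal of the mollifier. For the same reason it survives the limit $\gamma_k\uparrow2$ and the enlargement of the region.

Equation (3.3) is a Ward identity of the kind used for Coulomb gases and in Liouville theory [21]. In this form it involves only bounded kernels.

## 4. Circular domain

We first study an auxiliary problem: the Dirichlet field in the unit disc with a single exponential, $j=mM_\gamma$, for any $\gamma\le2$. Let $B_r=\{|z|<r\}$. Indicating the weight by a subscript, define
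$$\langle F\rangle^-=\lim_{\mu\to\infty}\langle F\rangle_\mu,\qquad\langle F\rangle^{(r)}=\lim_{\mu\to\infty}\langle F\rangle_{\mu1_{B_r}},\qquad\langle F\rangle^+=\lim_{r\uparrow1}\langle F\rangle^{(r)}.$$
The limits in $\mu$ are increasing by (b). The limit in $r$ is decreasing by (a), and $\langle F\rangle^-\le\langle F\rangle^+$. These averages correspond to the pseudosphere of Ref. [11]. They will serve as lower and upper bounds for the stripe, and only their first two moments are needed.

**Comparison.** For any function $H$ harmonic in the disc and any region $D\supset B_r$ of finite total mass,
$$\langle F\rangle_{e^{\gamma H}1_D}\le\langle F\rangle^{(r)},\tag{4.1}$$
provided $F$ depends only on $j$ in $B_r$.

To see this, first remove the interaction outside $B_r$, using (a). Let $\tilde H$ be smooth, compactly supported and equal to $H$ near $\overline{B_r}$. For large $s$ the function
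$$p=s\Big[1-\frac{(|z|-r)_+^2}{(1-r)^2}\Big]-\tilde H$$
is a supersolution equal to $s-H$ in $B_r$. By (b) it raises the weight to $e^{\gamma s}1_{B_r}$, which proves (4.1).

**Möbius invariance.** An automorphism $\psi$ of the disc changes the weight $m$ into $(m\circ\psi)|\psi'|^{\gamma Q}$. The function $\ln|\psi'|$ is bounded and harmonic. By (b), the averages for the transformed constant weight lie between those for two constant multiples of $\mu$. Hence $\langle\cdot\rangle^-$ is invariant.

The transform of $\mu1_{B_{r'}}$ has the form required in (4.1) once $r'$ is close enough to 1. Thus $\psi$ cannot increase $\langle F\rangle^+$. Neither can $\psi^{-1}$, so $\langle\cdot\rangle^+$ is invariant too.

**Finiteness.** Take the weight $\mu1_{B_r}$ or $\mu$. Let $v=\chi(|z|)z$, with $\chi\ge0$ smooth, constant near the origin and supported in $B_r$. This flow leaves $Z$ unchanged, and
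$$\Gamma=\big(v(z)\cdot\nabla_z+v(w)\cdot\nabla_w\big)G,\qquad g=\ln(1-|z|^2).$$
The angular average of $G$ is $-\ln\max(|z|,|w|)$. With $N(t)=n(B_t)$, Eq. (3.3) therefore becomes
$$\int\Big[\operatorname{div}v+\frac{\gamma^2}2v\cdot\nabla\ln(1-|z|^2)\Big]dn+\gamma^2\int\chi(|z|)N(|z|)\,dn=\frac12\iint\Gamma\,d\mathcal C.\tag{4.2}$$

Let $\chi$ fall from 1 to 0 between $t$ and $t'$, where $t<t'<r$. Then $|\Gamma|$ and $|\operatorname{div}v|$ are at most $C_r/(t'-t)$. Moreover $\Gamma$ vanishes unless one of its arguments lies in $B_{t'}$. By (c),
$$N(t)^2\le C_r\frac{N(t')}{t'-t}.$$
Choose $t'=(t+r)/2$. The finite number $P=\sup_{t<r}(r-t)N(t)$ then satisfies $P^2\le4C_rP$, so $P\le4C_r$ independently of $\mu$. This is a fluctuating analogue of the Keller–Osserman bound [22].

The first moments $n^\pm$ are thus locally finite, and by (c) so are the second moments. The limits defining them are monotone, so they hold in total variation on compact sets.

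**First moment.** Invariance gives $n^\pm=\lambda^\pm(1-|z|^2)^{-2}d^2z$ with $0<\lambda^\pm<\infty$. For fixed $v$, the kernel $\Gamma(z,w)$ tends to zero uniformly as $|w|\to1$. Together with (c), this allows us to pass to either limit in (4.2).

In the limit the right-hand side vanishes. Let $\mathcal C_\epsilon^\pm$ be the restriction of $\mathcal C^\pm$ to pairs at hyperbolic distance greater than $\epsilon$. The density of $\int_w\nabla_zG(z,w)\,\mathcal C^\pm_\epsilon(dz,dw)$ with respect to $n^\pm$ is a Möbius-invariant covector field. It is invariant under rotations about every point, and hence is zero. We may then let $\epsilon\to0$, because $\Gamma$ is bounded and $\mathcal C^\pm$ has no diagonal mass.

On the left-hand side we integrate the first term by parts and use $N(t)=\pi\lambda^\pm t^2/(1-t^2)$. This gives
$$\big(-4-\gamma^2+\pi\gamma^2\lambda^\pm\big)\int\chi\,\frac{|z|^2}{1-|z|^2}\,dn^\pm=0 .$$
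The two limits therefore have the same first moment,
$$n^-=n^+=\frac{2Q}{\pi\gamma}\,\frac{d^2z}{(1-|z|^2)^2}.\tag{4.3}$$

**Convergence criterion.** *Suppose that a sequence of averages satisfies $\langle F\rangle\le\langle F\rangle^+$ for all increasing observables, and that $n(B_r)\to n^+(B_r)$ for every $r<1$. Then the first two moments of $j$ converge to those of $\langle\cdot\rangle^+$, in total variation on compact sets.*

The differences of the moments are non-negative measures, so it suffices to consider $X=j(B_r)$. For $s>0$ the function $2sX-X^2+(X-s)_+^2$ is non-decreasing. Therefore
$$0\le\langle X^2\rangle^+-\langle X^2\rangle\le2s\big(\langle X\rangle^+-\langle X\rangle\big)+\big\langle(X-s)_+^2\big\rangle^+.$$
The last term tends to zero as $s\to\infty$. Indeed, for fixed $r'>r$ the laws of $X$ with weight $\mu1_{B_{r'}}$ increase with $\mu$ to a law with finite second moment. This proves the criterion.

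## 5. Interface above the stripe

We return to the model (2.7). By (a), averages of increasing observables decrease as the interacting region is lengthened. Their limits are independent of how the two ends recede. They are therefore invariant under translations in $y$ and under $x\to-x$, and they inherit (c). From now on brackets refer to this limit unless stated otherwise.

### 5.1 Upper bound

Fix $k$ and delete all other exponentials, which raises the average of any increasing observable of $j_k$. Condition on the harmonic function $h$ and map $S$ conformally onto the disc. The weight then has the form in (4.1), with $D$ the image of $S_Y$. The bound (4.1) does not depend on $h$. Letting $Y\to\infty$ and then $r\uparrow1$, we obtain
$$\langle F(j_k)\rangle\le\langle F\rangle^+,\qquad n_k\le\frac{2Q_k}{\pi\gamma_k}\frac{d^2z}{R(x)^2},\tag{5.1}$$
where $\langle\cdot\rangle^+$ is taken with the exponent $\gamma_k$.

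For a unit square $A$ next to an edge, delete instead all interactions except $X=j_k(A)$. By (2.6),
$$n_k(A)\le\frac{\mathbb E[Xe^{-X}]}{\mathbb E[e^{-X}]}\le C.\tag{5.2}$$
At fixed $L$ the same argument bounds $n_k$ on every unit square, uniformly in $Y$.

### 5.2 Lower bound

Let $L$ and a real point $x_0\in S$ vary in any way such that $d_0=d(x_0)\to\infty$. With $\alpha=\pi/(4L)$, the function
$$\Phi(z)=\frac{\sin\alpha(z-x_0)}{\cos\alpha(z+x_0)},\qquad\Phi'(z)=\frac{\alpha\cos2\alpha x_0}{\cos^2\alpha(z+x_0)},$$
maps $S$ onto the unit disc and sends $x_0$ to the origin. On the closed stripe $|\cos\alpha(z+x_0)|\ge\sin\alpha(d+d_0)$. Consequently
$$|\Phi'|\le\frac2{d_0},\qquad\big|\nabla^i\ln|\Phi'|\big|\le\frac C{(d+d_0)^i}\quad(i=1,2).\tag{5.3}$$

Fix $\mu>0$ and put
$$p=-Q\ln|\Phi'|+\gamma^{-1}\ln(a_1/\mu)\quad\text{in }S.$$
Continue $p$ outside $S$ as $\frac12p(\pm L,y)\,[1+e^{-(|x|-L)}]$. The result is a supersolution if $p\ge0$ in $S$ and if $p\ge2|\partial_xp|$ and $p\ge2|\partial_y^2p|$ on the edges. By (5.3) these conditions hold for large $d_0$.

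By (b), we obtain a lower bound on $n_1$ if we replace every $a_k$ by $a_ke^{-\gamma_kp}$. The new weights are
$$m_1=\mu|\Phi'|^{\gamma Q},\qquad m_k\le C_\mu\,d_0^{-\gamma_k(Q-Q_k)}|\Phi'|^{\gamma_kQ_k}\quad(k\ge2).\tag{5.4}$$
By (5.3), $|\Phi'|$ varies by a bounded factor on each square $A$ of Section 2.2. Equation (2.6) therefore gives
$$\mathbb E\Big[\Big(\int_A|\Phi'|^{\gamma_kQ_k}dM_{\gamma_k}\Big)^{2/(\gamma_kQ_k)}\Big]\le C\,\mathrm{area}\,\Phi(A).\tag{5.5}$$
The lowered interaction is now controlled as follows.

- Summing (5.5) over all squares shows that the total masses on the infinite stripe are finite. For $k\ge2$ they tend to zero in probability, by (5.4).
- Sum (5.5) over the squares that meet $\{|\Phi|>r\}$. Each has either bounded hyperbolic diameter or an image of diameter $O(1/d_0)$, so their images fill a thin annulus. The mass of $j_1$ in this region is thus small in probability when $r$ is close to 1 and $d_0$ is large.
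- In the disc coordinate $j_1=\mu e^{\gamma h}M_\gamma$, where $M_\gamma$ belongs to the Dirichlet field of the disc. By (2.4) and harmonicity, $h\to0$ uniformly on $B_r$ in probability.

Hence the lowered average of $j_1(B_r)$ tends to $\langle j(B_r)\rangle_\mu$. Letting $\mu\to\infty$, we find $\liminf n_1(B_r)\ge n^-(B_r)$ for the original model. Equations (4.3) and (5.1) and the convergence criterion now yield the following statement.

**(d)** *As $d_0\to\infty$, the first two moments of $j_1$, written in the coordinate $\Phi$, converge to those of $\langle\cdot\rangle^+$ in total variation on compact sets.*

### 5.3 Subleading terms of the potential

Let $n_k(x)$ be the density of $n_k$, and let $u(x)=\langle\phi(z)\rangle$. Equation (3.2) and the $q=0$ component of (2.3) give
$$u(x)=-2\pi\int_0^L\big[1+\min(d(x),d(x'))\big]\sum_k\gamma_kn_k(x')\,dx'.\tag{5.6}$$
Statement (d) holds along every sequence with $d_0\to\infty$. In each layer $t<d<2t$, the function $2\pi\gamma n_1$ therefore equals $4Q/R^2$ up to a relative $L^1$ error that vanishes as $t\to\infty$, uniformly in $L$. Since $4Q/R^2\ge Q/d^2$, summing over dyadic layers gives
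$$u(x)\le-(Q-o(1))\ln d(x),\qquad d(x)\to\infty.\tag{5.7}$$

Let $B$ and $B'$ be the discs of radii $d_0/2$ and $d_0/8$ centred at $x_0$, and take $Y$ finite but sufficiently large. In $B$ write $\phi=\phi_B+h_B$, where $h_B$ is the harmonic extension of the field on $\partial B$.

The mean of $h_B$ is at most $-(Q-o(1))\ln d_0$, by (5.7). Its variance is bounded within distance $d_0/4$ of $x_0$, by (3.2) and (2.4). The mean value property then shows that $\sup_{B'}h_B\le-(Q-o(1))\ln d_0$ with probability tending to one.

Next condition on the field outside $B$. By (a), $M_{\gamma_k}[\phi_B](B')$ is stochastically smaller than for the free Dirichlet field. By scaling, the free mass is $d_0^{\gamma_kQ_k}$ times a random variable with a fixed law. Thus, with probability tending to one,
$$j_k(B')\le d_0^{-\gamma_k(Q-Q_k)+o(1)} .$$
The second moment of $j_k(B')$ is bounded, by (5.1) and (3.1). We conclude that
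$$n_k(B')\to0\qquad(k\ge2,\ d_0\to\infty).\tag{5.8}$$
By (3.1), all contributions to $\mathcal C$ that involve $j_k$ with $k\ge2$ vanish locally as well.

## 6. Excess line free energy

### 6.1 Effective force

We widen the stripe by a flow in the $x$ direction. Its velocity $v(x)$ rises from $-\frac12$ to $\frac12$ within $|x|<L/4$, so that $2L$ grows at unit rate. The edges and the outer substrate are translated rigidly.

To first order in $t$, the pulled-back Gaussian Hamiltonian changes by $\frac t{4\pi}\int v'[(\partial_y\phi)^2-(\partial_x\phi)^2]$. With $\partial=\frac12(\partial_x-i\partial_y)$ acting on $\zeta$, the resolvent identity gives
$$\Gamma(z,w)=\frac2\pi\,\mathrm{Re}\int v'\,\partial G(\zeta,z)\,\partial G(\zeta,w)\,d^2\zeta.\tag{6.1}$$

Choose $v'(x)=\int\beta(x+iy)\,dy$ with $\beta(z)=L^{-2}\beta_0(z/L)$. Here $\beta_0\ge0$ is a fixed smooth function of unit integral, supported in $B_{1/4}$. Let $\Gamma_\beta$ be the kernel (6.1) with $\beta$ in place of $v'$. Then $\Gamma$ is the integral of the translates of $\Gamma_\beta$ along the stripe.

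The most singular part of $\Gamma_\beta$ is
$$\frac1{2\pi}\mathrm{Re}\int\frac{\beta(\zeta)\,d^2\zeta}{(\zeta-z)(\zeta-w)}=-\mathrm{Re}\,\frac{U(z)-U(w)}{z-w},\qquad U(z)=\frac1{2\pi}\int\frac{\beta(\zeta)\,d^2\zeta}{z-\zeta}.$$
It is bounded because $U$ is smooth. As $w\to z$, its angular average tends to the principal value of the integral. We use this principal value to define $\Gamma_\beta(z,z)$. Together with (2.5), this gives for all $z,w\in S$
$$|\Gamma_\beta(z,w)|\le CL^{-2}\Lambda(z)\Lambda(w).\tag{6.2}$$

Taking the same angular average in the definition of $\Gamma$ yields $\Gamma(z,z)=\dot g-\frac12v'$. The square bracket in (3.3) therefore equals $\frac12\gamma_kQ_kv'+\frac12\gamma_k^2\Gamma(z,z)$.

Equation (3.3) now expresses $-\partial\ln Z_Y/\partial(2L)$ as an integral over the position of $\beta$ along the stripe. By (6.2), (c) and the remark after (5.2), the integrand is bounded uniformly in $Y$, locally uniformly in $L$. It decays exponentially beyond the ends of $S_Y$, and inside $S_Y$ it tends to its infinite-stripe value far from the ends.

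We integrate over $L$, divide by $Y$ and let $Y\to\infty$. This shows that $\eta$ is locally Lipschitz and that, for almost every $L$,
$$\frac{\partial(\eta-\eta_G)}{\partial(2L)}=\int\beta\Big[\frac12\sum_k\gamma_kQ_kn_k(x)-\frac{u'(x)^2}{4\pi}\Big]d^2z-\frac12\mathcal R,\tag{6.3}$$
where
$$\mathcal R=\iint\Gamma_\beta\,d\mathcal C-\int\Gamma_\beta(z,z)\,d\tilde n .$$
No approximation has been made in (6.3).

### 6.2 Large $L$ regime

We first show that $L^2\mathcal R\to0$. Rescale lengths by $L$, and let $K$ be a large compact subset of the rescaled stripe.

The region outside $K$, which contains the edges, contributes little. In the original units $\Lambda\le C(1+d)L^{-1}e^{-\theta|y|}$. By (5.1) and (5.2), the mass of $\tilde n$ in a unit square is at most $C(1+d)^{-2}$. Hence $\int\Lambda^2d\tilde n\le C$, and $\limsup_{L\to\infty}\int_{K^c}\Lambda^2d\tilde n$ tends to zero as $K$ grows. By (6.2), (c) and the Cauchy–Schwarz inequality, the terms of $L^2\mathcal R$ with an argument outside $K$ are bounded by $C(\int_{K^c}\Lambda^2d\tilde n)^{1/2}$.

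Inside $K$, statement (d) and Eq. (5.8) give $\tilde n\to\gamma^2n^+$ and $\mathcal C\to\mathcal C^+$ in total variation. By (2.4), the harmonic covariance of $h$ tends to zero together with its rescaled derivatives. Thus $L^2\Gamma_\beta$ converges uniformly to the corresponding kernel built from $\beta_0$ and the Dirichlet propagator $G^D$.

It remains to evaluate the limit, which equals
$$\lim_{\epsilon\to0}\frac2\pi\,\mathrm{Re}\int\beta_0(\zeta)\,t_\epsilon(\zeta)\,d^2\zeta,$$
where
$$t_\epsilon(\zeta)=\iint\partial G^D(\zeta,z)\,\partial G^D(\zeta,w)\,d\mathcal C^+_\epsilon-\gamma^2\int_{\mathrm{dist}(\zeta,z)>\epsilon}\big(\partial G^D(\zeta,z)\big)^2\,dn^+ .$$
Here dist is the hyperbolic distance. At fixed $\epsilon$ both integrals converge absolutely, by (c) and the estimates just used. The cutoff can be removed in the first term because $\Gamma_\beta$ is bounded and $\mathcal C^+$ has no diagonal mass. In the second term it reproduces the principal value, since a small hyperbolic disc differs from a concentric Euclidean disc by an area $O(\epsilon^3)$.

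The quadratic differential $t_\epsilon(\zeta)\,d\zeta^2$ is invariant under all conformal automorphisms of the stripe. A hyperbolic rotation about $\zeta$ through an angle $\vartheta$ multiplies it by $e^{2i\vartheta}$. Therefore $t_\epsilon=0$, and $L^2\mathcal R\to0$.

We turn to the remaining terms of (6.3). By (5.6), $u'(x)=2\pi\int_0^x\sum_k\gamma_kn_k$. Statement (d) and Eq. (5.8) then give, uniformly on the support of $\beta$,
$$u'(x)=\frac{\pi Q}{2L}\tan\frac{\pi x}{2L}+o(L^{-1}).\tag{6.4}$$
Up to an error whose integral against $\beta$ is $o(L^{-2})$, the square bracket in (6.3) equals
$$\frac{Q^2}{\pi R(x)^2}-\frac{\pi Q^2}{16L^2}\tan^2\frac{\pi x}{2L}=\frac{\pi Q^2}{16L^2}.\tag{6.5}$$
It is independent of $x$, as it must be, since $\beta_0$ was arbitrary.

We add the Gaussian contribution (2.8). The resulting derivative is integrable at infinity, so $\eta$ has a finite limit $2\eta_0$. This proves the main result:
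$$\boxed{\;\eta(L)=2\eta_0-\frac{\pi c}{48L}+o(L^{-1}),\qquad-\frac{\partial\eta}{\partial(2L)}=-\frac{\pi c}{96L^2}+o(L^{-2}),\qquad c=1+6Q^2.\;}\tag{6.6}$$
Since $\eta$ is locally Lipschitz, the formula for the force holds wherever the derivative exists. Inserting the value of $\gamma$, we obtain
$$c=\begin{cases}13+3\omega+12/\omega&\text{for }\tau_1>0,\ \omega<2,\\[2pt]13+12\omega+3/\omega&\text{for }\tau_1=0,\ \omega<\tfrac12,\\[2pt]25&\text{in the remaining cases with }\tau_1\ge0.\end{cases}\tag{6.7}$$

The force is attractive. Its amplitude is independent of the outer substrate and of the magnitudes of the non-zero coefficients in $V_1$. The number $c$ is the central charge of Liouville theory, and $c\ge25$ for all $\omega$. The force is thus at least 25 times the Casimir force (2.8) of an interface that does not feel the wall above the stripe.

## 7. Mean field theory

Within mean-field theory, the first integral of the Euler–Lagrange equation gives $\partial\eta/\partial(2L)=V_1(\bar l(0))$, where $\bar l$ is the minimizing profile. The central heights found in Ref. [2] then yield $\pi^2\Sigma\xi_B^2/(2L^2)$ for $\tau_1>0$, and one quarter of this for $\tau_1=0$. These values correspond to the terms $12/\omega$ and $3/\omega$ in (6.7).

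With $k_BT$ restored, the first case of (6.7) reads
$$\eta-2\eta_0\simeq-\frac1L\Big[\pi^2\Sigma\xi_B^2+\frac{13\pi}{48}k_BT+\frac{(k_BT)^2}{64\,\Sigma\xi_B^2}\Big].\tag{7.1}$$
The expansion of the amplitude around mean-field theory therefore terminates after two corrections.

The first correction admits a formal check, which is not part of the proof. Small oscillations about the mean-field ridge are governed by the operator
$$-\partial_x^2+2\Big(\frac{\pi}{2L}\Big)^2\cos^{-2}\frac{\pi x}{2L}.$$
Its eigenvalues are $(\pi n/2L)^2$ with $n=2,3,\dots$. Their zeta-regularized zero-point energy is $\frac\pi{4L}(-\frac1{12}-1)=-\frac{13\pi}{48L}$, in agreement with (7.1).

One may also, in the spirit of Ref. [3], imitate fluctuations by replacing $\xi_B$ with $(1+\omega/2)\xi_B$ in the mean-field formula. This gives $6Q^2=c-1$. The prescription thus reproduces everything except the Gaussian term (2.8).

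The corrections to mean-field theory are large at realistic $\omega$. For $\omega=0.8$ and $\tau_1>0$ one has $c=30.4$ instead of 15. For $\tau_1=0$ one has $c=25$ instead of 3.75.

## 8. Contact line height

The mean height is $\langle l(x)\rangle=l_2-\sqrt{2\omega}\,\xi_B\,u(x)$. At the edge, (5.6) gives $-u(L)=2\pi\int_0^L\sum_k\gamma_kn_k\,dx$. By (5.1) and (5.2) this is bounded uniformly in $L$. The mean height of the contact line therefore remains finite, as does the contact point height in two dimensions [1].

Away from the edges, (d) and (5.8) determine the integrand of (5.6) in each dyadic layer. Using $4/R^2=d^{-2}+O(L^{-2})$, we obtain
$$\langle l(x)\rangle=\big(\sqrt{2\omega}\,Q+o(1)\big)\,\xi_B\ln d(x)\qquad\text{as }d(x)\to\infty.\tag{8.1}$$
At fixed $x/L\in(-1,1)$ the same formula gives
$$\langle l(x)\rangle-\langle l(0)\rangle\to\sqrt{2\omega}\,Q\,\xi_B\ln\cos\frac{\pi x}{2L}.\tag{8.2}$$
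The coefficient $\sqrt{2\omega}\,Q$ equals $2+\omega$, $1+2\omega$ and $\sqrt{8\omega}$ in the three cases of (6.7). These are the amplitudes familiar from the linear renormalization group [8]. Equation (8.2) establishes for the stripe the conformal droplet shape anticipated in Ref. [3].

## 9. Summary

We have determined the large-width behaviour of the excess line free energy of a completely wet stripe in three dimensions, with interfacial fluctuations included exactly. For the model of Section 2 the conclusions are as follows.

- The excess line free energy converges as $L\to\infty$, for every $\omega>0$ and every $\tau_1\ge0$. The fluctuation-induced divergence found in two dimensions does not occur.
- The edges attract with a force $\pi c\,k_BT/(96L^2)$ per unit length, where $c$ is given by (6.7).
- In two dimensions fluctuations remove all dependence of the force on the fluid. In three dimensions this happens only when $\omega\ge2$ for $\tau_1>0$, or $\omega\ge\frac12$ for $\tau_1=0$. Below these thresholds the fluid enters through $\omega$ alone.
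- The mean contact line height stays bounded, and the ridge has the limiting shape (8.2).

These results concern the continuum Hamiltonian (2.1), with a harmonic well outside the stripe and with exponents above 2 understood as in Section 2.2. Dispersion forces and the regime $\tau_1<0$ are not covered. We have not computed the non-universal constant $\eta_0$ or the rate of convergence in (6.6).

For Ising-like values of $\omega$, Eq. (6.7) exceeds the mean-field amplitude by a factor of about two above $T_{W1}$ and by more than six at $T_{W1}$. Differences of this size may be accessible to simulations of lattice gases at striped walls.
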